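\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\IC}{\on{IC}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\Sat}{\on{Sat}}
\newcommand{\Rep}{\on{Rep}}
\newcommand{\pt}{\on{pt}}
\newcommand{\GX}{G_X^\vee}
\newcommand{\gX}{\mathfrak g_X^\vee}
\newcommand{\bx}{\mathbf x}
\newcommand{\OX}{\cO(\gX[n_X]\times\mathfrak l_X^\wedge[2]/\!/L_X^\wedge)}

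\begin{document}
\title{Lorentzian and Octonionic Satake equivalence via Gelfand's trick}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the derived geometric Satake equivalence of Chen and O'Brien for $G_\bR=PSO(2n-1,1)$ (resp. $PE_6(F_4)$). The real affine Grassmannian is treated as a group of based loops. The Ext algebra is found by comparing an upper bound for stalks with Kostant's description of the nilpotent cone. Its formality follows from an anti-involution of the loop group, with no use of weights.
\end{abstract}

\section{Introduction}
Let $G_\bR$ be the Lorentz group $PSO(2n-1,1)$, $n\geq2$ (resp. the real form $PE_6(F_4)$ of the adjoint group of type $E_6$). It has complexification $G$ and symmetric variety $X=PSO_{2n}/SO_{2n-1}$ (resp. $PE_6/F_4$). Put $\GX=SL_2$ (resp. $SL_3$), $L_X^\wedge=Spin_{2n-3}$ (resp. $G_2$) and $n_X=2n-2$ (resp. $8$). We regard $\OX$ as a dg-algebra with zero differential. Linear functions on $\gX$ have degree $n_X$, those on $\mathfrak l_X^\wedge$ have degree $2$, and $\GX$ acts by conjugation on the first factor only. We write $D^{\GX}(-)$ for the dg-category of equivariant dg-modules.

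Let $D_{L^+G_\bR}(\Gr_\bR)$ be the ind-completion of the bounded equivariant constructible dg derived category of the real affine Grassmannian, with complex coefficients. Our purpose is to reprove the main theorem of Chen and O'Brien \cite{CO}:

\begin{thm}[Theorem \ref{main}]\label{main intro}
The real geometric Satake equivalence $\on{Perv}_{L^+G_\bR}(\Gr_\bR)\simeq\Rep(\GX)$ extends to an equivalence of dg-categories
\[D_{L^+G_\bR}(\Gr_\bR)\simeq D^{\GX}(\OX).\]
\end{thm}

As usual, the task is to compute a dg extension algebra $\cA$ and to show that it is formal. In \cite{CO} the computation combines affine pavings, a fully faithfulness theorem adapted from \cite{CMNO}, and the identification of the equivariant homology of $\Gr_\bR$ with a regular centralizer \cite{O}. Formality is quoted from \cite{CN}, where it is deduced from the real-symmetric equivalence and the pointwise purity theorem of \cite{CY}.

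We use none of these results. Apart from Nadler's abelian equivalence \cite{N}, which is part of the statement, the inputs are classical. There are two key steps. In Lemma \ref{nilcone} a dimension count identifies the non-equivariant Ext algebra with the functions on the nilpotent cone. In Lemma \ref{Gelfand} the anti-involution $\gamma\mapsto\theta(\gamma)^{-1}$ gives an equivalence $\cA\simeq\cA^{op}$ that is the identity on cohomology. This makes $H^*(\cA)$ commutative, as in Gelfand's trick. Because $H^*(\cA)$ is an even polynomial ring, it also makes $\cA$ formal (Lemma \ref{formality}).

As in \cite{CO}, the equivalence $D_{L^+G}(LX)\simeq D_{L^+G_\bR}(\Gr_\bR)$ of \cite[Theorem 1.1]{CN} carries the theorem over to the loop space of $X$:

\begin{corollary}
The dg-categories $D_{L^+G}(LX)$ and $D^{\GX}(\OX)$ are equivalent.
\end{corollary}

\begin{remark}
For $X=PSO_{2n}/SO_{2n-1}$, another approach to the corollary is given in \cite{D}, through the equivariant homology of loop spaces. The more recent results of \cite{G2,C} on dual varieties rest on purity and regular centralizers. We do not revisit the application to Kostka--Foulkes polynomials in \cite{CO}.
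\end{remark}

\begin{remark}
Several ideas below come from the case of complex groups. Convolution on the based loop group, and Gelfand's trick for the commutativity constraint, go back to \cite{G1}; see also \cite{Z}. The relation between Ext groups and the nilpotent cone is due to \cite{G1,ABG}, and the reduction to a formal dg-algebra to \cite{ABG,BF}. Lemma \ref{stalks} is a weak form of the minuscule pavings of \cite{NP,CO}. The use of the flag manifold in Lemma \ref{fiber} follows the geometric description of webs in \cite{FKK}. Deducing formality from an automorphism that acts by scalars is an idea of Sullivan \cite{Su}. To our knowledge, the use of the anti-involution to prove formality is new.
\end{remark}

\section{Notation related to real groups}

\subsection{Real groups}\label{groups}
Let $\theta$ be a Cartan involution of $G_\bR$, extended algebraically to $G$. Let $K=G_\bR^\theta$, and let $G_c\supset K$ be the associated compact form of $G$. Fix a maximal split torus $S$ inverted by $\theta$, and a minimal parabolic subgroup containing it, with unipotent radical $N_\bR$. Put $M=Z_K(S)$. Let $\Lambda_S\supset\Lambda_S^+$ be the coweights and the dominant coweights of $S$.

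Put $r=2$ (resp. $3$) and $V=\bC^r$, so that $\GX=SL(V)$. The restricted root system has type $A_{r-1}$, with all multiplicities equal to $n_X$. Thus the little Weyl group $W_X$ is the symmetric group $S_r$, and $\Lambda_S$ is the weight lattice of $\GX$. Let $\omega=\epsilon_1,\dots,\epsilon_r\in\Lambda_S$ be the weights of $V$, and let $K_\omega=Z_K(\omega)$. We have
\[
\begin{array}{c|cccc}
G_\bR&K&K_\omega&M&K/K_\omega\\ \hline
PSO(2n-1,1)&SO(2n-1)&SO(2n-2)&SO(2n-2)&\mathrm S^{2n-2}\\
PE_6(F_4)&F_4&Spin(9)&Spin(8)&\mathbb OP^2
\end{array}
\]
For every $\lambda\in\Lambda_S$ the group $Z_K(\lambda)$ is isomorphic to $K$, $K_\omega$ or $M$, so it is connected.

\subsection{Real affine Grassmannian}\label{Gr}
Let $LG_\bR=G_\bR(\bR((t)))$, $L^+G_\bR=G_\bR(\bR[[t]])$ and $\Gr_\bR=LG_\bR/L^+G_\bR$. Let $\Omega G_c$ be the group of polynomial loops $\gamma:S^1\to G_c$ with $\gamma(1)=1$. By \cite[Chapter 8]{PS}, every element of $G(\bC((t)))$ factors uniquely in $\Omega G_c\cdot G(\bC[[t]])$, and $\Omega G_c$ maps homeomorphically onto the complex affine Grassmannian. The conjugation defining $G_\bR$ preserves both factors. Hence the group
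\[\Omega=\Omega G_c\cap LG_\bR\]
maps homeomorphically onto $\Gr_\bR$ (cf. \cite{M}), and we identify the two. The group $\Omega$ contains the points $t^\lambda$, $\lambda\in\Lambda_S$, and $K$ acts on it by conjugation.

Write $\cC=D_{L^+G_\bR}(\Gr_\bR)$. Since $L^+G_\bR$ retracts onto $K$, the bounded part of $\cC$ is a full subcategory of $D^b_K(\Omega)$. The stabilizer of $t^\lambda$ retracts onto $Z_K(\lambda)$, so equivariant local systems on orbits are trivial. Therefore $\cC$ is generated by the compact objects $\IC_\lambda$, $\lambda\in\Lambda_S^+$.

By unique factorization, the $k$-fold convolution map is the multiplication $m_k:\Omega^k\to\Omega$, with $K$ acting diagonally. Thus
\[\cG\star\cG'=m_{2*}(\cG\boxtimes\cG'),\]
and the unit $\IC_0$ is the skyscraper at $1$. We take the monoidal structure on the dg-category $\cC$ to be the one induced in this way by the group $\Omega$. Convolution of morphisms is bilinear over $R=H^*_K(\pt)$. By the K\"unneth formula, the non-equivariant cohomology $\bH=H^*(\Omega,-)$ is a monoidal functor.

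The formula
\[\sigma(\gamma)=\theta(\gamma)^{-1}\]
defines an anti-involution of $LG_\bR$. It preserves $\Omega$ and $L^+G_\bR$, fixes every $t^\lambda$, and commutes with conjugation by $K$. It therefore preserves every orbit and induces a monoidal equivalence $\sigma_*:\cC\to\cC^{rev}$, where $\cC^{rev}$ is $\cC$ with the order of convolution reversed. Canonically $\bH\circ\sigma_*=\bH$.

The minuscule orbit
\[Y=\Gr_\bR^\omega=\{kt^\omega k^{-1}:k\in K\}\simeq K/K_\omega\]
is closed, of dimension $(r-1)n_X$, and $\sigma$ fixes it pointwise. Put $\cF=\IC_\omega=\bC_Y[\frac12\dim Y]$. Then $\cF^{\star k}=m_{k*}\bC_{Y^k}[\frac k2\dim Y]$.

\subsection{Dual groups}
For $W\in\Rep(\GX)$ and $\mu\in\Lambda_S$, write $W_\mu$ for the weight space. Let $\cQ\subset\cC$ be the full subcategory of finite direct sums of the $\IC_\lambda$. We quote two theorems.

\begin{thm}[{\cite[Sections 1.2 and 10]{N}}]\label{Nadler}
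The category $\cQ$ is closed under convolution, and there is a monoidal equivalence $\Sat:\Rep(\GX)\to\cQ$, $W\mapsto\cF_W$, taking the irreducible representation of highest weight $\lambda$ to $\IC_\lambda$.
\end{thm}

\begin{thm}[\cite{Ko}]\label{Kostant}
Let $\cN\subset\gX$ be the closure of the orbit of a regular nilpotent element. Its ideal is generated by the invariant polynomials of positive degree, and $\dim\Hom_{\GX}(W,\cO(\cN))=\dim W_0$ for every $W\in\Rep(\GX)$.
\end{thm}

Note that $\cF_V=\cF$, and that every irreducible representation is a summand of some $V^{\otimes k}$. Finally, put $R_L=\cO(\mathfrak l_X^\wedge[2]/\!/L_X^\wedge)$. It is a polynomial ring on generators of degrees $4,8,\dots,4n-8$ (resp. $4,12$).

\section{Equivariant cohomology}
Let $R_+\subset R$ be the ideal of elements of positive degree.

\begin{lemma}\label{cohomology}
(1) There is an isomorphism of graded algebras
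\[H^*_M(\pt)\simeq R_L\otimes\bC[x_1,\dots,x_r]/(x_1+\dots+x_r),\qquad\deg x_i=n_X,\]
under which $W_X$ fixes $R_L$ and permutes the $x_i$ as it permutes the $\epsilon_i$.

(2) We have $R=R_L[s_2,\dots,s_r]$, where the $s_j$ are the elementary symmetric functions of the $x_i$. The ring $H^*_K(Y)$ is free over $R$ with basis $1,x_1,\dots,x_1^{r-1}$.

(3) We have $H^*(Y)=\bC[x_1]/(x_1^r)$, and $H^*(K/M)$ is the coinvariant algebra of $S_r$ in the variables $x_i$.
\end{lemma}
\begin{proof}
The groups $M\subset K_\omega\subset K$ share a maximal torus. The Weyl groups of $K$ and $K_\omega$ are extensions of $S_r$ and $S_{r-1}$ by that of $M$. So $R$ and $H^*_K(Y)$ are the invariants of $S_r$ and $S_{r-1}$ in $H^*_M(\pt)$, and (1) implies (2). The rings $H^*_K(Y)$ and $H^*_K(K/M)=H^*_M(\pt)$ are then free over $R$, and reducing modulo $R_+$ gives (3).

We prove (1). For $M=SO(2n-2)$, the ring is freely generated by the Pontryagin classes $p_1,\dots,p_{n-2}$ and the Euler class. The reflection fixes the former and negates the latter, so we take $x_1=-x_2$ to be the Euler class.

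For $M=Spin(8)$, choose $S_3$-stable spaces of generators $U_4,U_8,U_{12}$ in degrees $4,8,12$. They have dimensions $1,2,1$. The invariant ring $H^*_{F_4}(\pt)$ has generators of degrees $4,12,16,24$, so it has dimensions $1,1,2,3$ in degrees $4,8,12,16$. The first three numbers show that $U_4$ and $U_{12}$ are trivial and that $U_8$ has no invariants. The last shows that $U_8$ is not a sum of two sign characters. Hence $U_8$ is the reflection representation.
\end{proof}

\section{Stalks and the fiber functor}

\begin{lemma}\label{stalks}
Let $b_k(\mu)$ be the total dimension of the stalk cohomology of $\cF^{\star k}$ at $t^\mu$. Then $b_k(\mu)\leq\dim(V^{\otimes k})_\mu$ for all $\mu\in\Lambda_S$.
\end{lemma}
\begin{proof}
The case $k=0$ is clear; we pass from $k$ to $k+1$. Both sides are $W_X$-invariant in $\mu$, so we may take $\mu$ dominant. Up to a shift, the stalk of $\cF^{\star k}\star\cF$ at $t^\mu$ is $R\Gamma(t^\mu Y^{-1},\cF^{\star k})$. Now $Y^{-1}=G_\bR\cdot t^{-\omega}\subset\Gr_\bR$ is a real flag manifold, with Bruhat cells $N_\bR\cdot t^{-\epsilon_i}$, $1\leq i\leq r$. Since $t^\mu N_\bR t^{-\mu}\subset L^+G_\bR$, the translated cell $t^\mu N_\bR\cdot t^{-\epsilon_i}$ lies in the $L^+G_\bR$-orbit of $t^{\mu-\epsilon_i}$. On this cell the cohomology sheaves of $\cF^{\star k}$ are constant, of total rank $b_k(\mu-\epsilon_i)$. Taking compactly supported cohomology cell by cell gives
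\[b_{k+1}(\mu)\leq\sum_i b_k(\mu-\epsilon_i).\]
The weight multiplicities satisfy the same recursion with equality.
\end{proof}

We also need to know that Theorem \ref{Nadler} is compatible with the K\"unneth isomorphism.

\begin{lemma}\label{fiber}
The monoidal functor $W\mapsto\bH(\cF_W)$ is isomorphic to the forgetful functor from $\Rep(\GX)$ to vector spaces. In particular, $\bH$ is faithful on $\cQ$.
\end{lemma}
\begin{proof}
Let $\alpha:V^{\otimes r}\to\bC$ and $\beta:\bC\to V^{\otimes r}$ be nonzero alternating tensors. Each spans its space of equivariant maps. By the first fundamental theorem of invariant theory, all equivariant maps between tensor powers of $V$ are generated by $\alpha$, $\beta$ and the flip of $V\otimes V$. The flip is redundant, because the endomorphism $(\alpha\otimes\on{id})\circ(\on{id}\otimes\beta)$ of $V\otimes V$ is a nonzero multiple of $\on{id}-\on{flip}$.

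Consider the map
\[\iota:K/M\to Y^r,\qquad k\mapsto(kt^{\epsilon_1}k^{-1},\dots,kt^{\epsilon_r}k^{-1}).\]
Since $\sum\epsilon_i=0$, the composite $m_r\iota$ is constant with value $1$. Moreover $\dim K/M=\frac12\dim Y^r$. So pull-back along $\iota$, followed by integration over $K/M$, is a morphism $\cF^{\star r}\to\IC_0$. On $\bH(\cF)^{\otimes r}=H^*(Y)^{\otimes r}$ it induces
\[f_1\otimes\dots\otimes f_r\mapsto\int_{K/M}f_1(x_1)\cdots f_r(x_r).\]
This form is nonzero and alternating, because the top degree of the coinvariant algebra is the sign representation. The Verdier dual morphism $\IC_0\to\cF^{\star r}$ induces the Poincar\'e dual tensor, which is again nonzero and alternating. By Theorem \ref{Nadler}, these two morphisms are nonzero multiples of $\Sat(\alpha)$ and $\Sat(\beta)$.

As $\dim\bH(\cF)=r$, we can choose an isomorphism $V\simeq\bH(\cF)$ carrying $\alpha$ to $\bH(\Sat(\alpha))$. It also carries $\beta$ to $\bH(\Sat(\beta))$, since an alternating tensor is determined by its pairing with $\alpha$. Its tensor powers $V^{\otimes k}\simeq\bH(\cF^{\star k})$ are then compatible with all equivariant maps. Passing to sums and summands gives the required monoidal isomorphism.
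\end{proof}

From now on we identify $\bH(\cF_W)$ with $W$.

\section{Ext algebras}
There are no negative Ext groups between perverse sheaves. Hence monoidal functors to $\cQ$, and monoidal isomorphisms between them, lift to the dg level without further data. In particular $\Sat$ extends to a continuous monoidal functor from complexes of representations of $\GX$ to $\cC$. Its right adjoint $\Sat^R$ is continuous and lax monoidal, so
\[\cA=\Sat^R(\IC_0)\]
is a $\GX$-equivariant dg-algebra. (It is the algebra $\on{RHom}(\IC_0,\IC_0\star\cO(\GX))$ of \cite{CO}.) Its cohomology $A=H^*(\cA)$ is described by
\[\Hom_{\GX}(W,A)=\Ext^*_\cC(\cF_W,\IC_0),\]
with product given by convolution of morphisms. The subalgebra $A^{\GX}=R$ is central. Since representations are dualizable, the projection formula gives
\begin{equation}\label{projection}
\Sat^R(\cF_W)=W\otimes\cA,\qquad\Ext^*_\cC(\cF_W,\cF_{W'})=\Hom_{\GX}(W,W'\otimes A),
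\end{equation}
and composition corresponds to multiplication of matrices with entries in $A$. In particular, the class $x_1\in H^{n_X}_K(Y)=\Ext^{n_X}_\cC(\cF,\cF)$ corresponds to an invariant matrix
\[\bx\in(\on{End}(V)\otimes A^{n_X})^{\GX}.\]

Define $\bar A$ in the same way as $A$, using non-equivariant Ext groups. Forgetting equivariance gives an algebra map $A\to\bar A$. An element $f\in\Hom_{\GX}(W,\bar A)$ is a morphism from $\cF_W$ to $\IC_0$, so it induces a linear form $\bH(f)$ on $W$. The rule
\[\phi(f(w))(g)=\bH(f)(g^{-1}w)\]
defines an equivariant linear map $\phi:\bar A\to\cO(\GX)$. By Lemma \ref{fiber}, it is multiplicative on elements of even degree.

\begin{lemma}\label{nilcone}
(1) The map $\phi$ is injective. There is an algebra isomorphism $\cO(\cN)\simeq\bar A$ taking the tautological matrix to the image of $\bx$.

(2) The algebra $A$ lies in even non-negative degrees, is free over $R$, and satisfies $A/R_+A=\bar A$.
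\end{lemma}
\begin{proof}
Let $e$ be multiplication by $x_1$ on $V=H^*(Y)=\bC[x_1]/(x_1^r)$. It is a regular nilpotent element of $\gX$. The entries of $\bx$ are given by the composite of $\on{id}\star x_1$ with the evaluation $\cF_{V^*}\star\cF_V\to\IC_0$. Applying $\bH$, we find $\phi(\bx)(g)=geg^{-1}$. So $\phi$ maps the subalgebra $B\subset\bar A$ generated by the entries of $\bx$ onto $\cO(\cN)\subset\cO(\GX)$.

Let $W=V^{\otimes k}$. The space $\Hom_{\GX}(W,\bar A)$ is dual to the stalk cohomology of $\cF^{\star k}$ at $1$. Theorem \ref{Kostant} and Lemma \ref{stalks} give
\[\dim W_0=\dim\Hom_{\GX}(W,\cO(\cN))\leq\dim\Hom_{\GX}(W,B)\leq\dim\Hom_{\GX}(W,\bar A)\leq\dim W_0.\]
Equality holds throughout, for every $k$. Hence $B=\bar A$, and $\phi$ maps it isomorphically onto $\cO(\cN)$. This proves (1).

In particular $\bar A$ lies in even non-negative degrees. As $K$ is connected, there is a spectral sequence
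\[R\otimes\Hom_{\GX}(W,\bar A)\Rightarrow\Hom_{\GX}(W,A).\]
It degenerates by parity, which gives (2).
\end{proof}

\begin{lemma}\label{Gelfand}
There is an equivalence $\cA\simeq\cA^{op}$ of $\GX$-equivariant dg-algebras that induces the identity on $A$. In particular, $A$ is commutative.
\end{lemma}
\begin{proof}
We first construct a natural isomorphism $u_W:\sigma_*\cF_W\to\cF_W$ that induces the identity on $\bH$. Since $\sigma$ fixes $Y$ pointwise, we have $\sigma\circ m_k=m_k\circ\on{rev}$ on $Y^k$, where $\on{rev}$ reverses the factors. This gives an isomorphism $\sigma_*\cF^{\star k}\simeq\cF^{\star k}$, which acts on $H^*(Y^k)=V^{\otimes k}$ by reversing the factors. That operator is $\GX$-equivariant, and composing with its image under $\Sat$ gives $u_{V^{\otimes k}}$. Because $\bH$ is faithful on $\cQ$, these isomorphisms are natural, so they extend to all $W$. Faithfulness also gives $u_W\circ\sigma_*u_W=\on{id}$.

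By Lemma \ref{nilcone}, the center of $\GX$ acts trivially on $A$. So $\cA$ does not change if we restrict $\Sat$ to representations of $PGL_r$, and we do so. Such representations are sums of summands of the $V^{\otimes rj}$, so their $\bH(\cF_W)$ lie in even degrees. Therefore $\bH$ takes the isomorphism
\[\sigma_*(\cF_W\star\cF_{W'})\simeq\sigma_*\cF_{W'}\star\sigma_*\cF_W\]
to the flip $W\otimes W'\to W'\otimes W$, with no signs. By faithfulness again, $u$ is a \emph{monoidal} isomorphism between two monoidal functors $\Rep(PGL_r)\to\cC^{rev}$. The first is $\sigma_*\circ\Sat$. The second is $\Sat$ itself, made monoidal by means of the flip. Apply their right adjoints to $\IC_0$. The first gives $\cA$, since $\sigma_*$ is a monoidal equivalence, and the second gives $\cA^{op}$. Thus $\cA\simeq\cA^{op}$.

The induced anti-automorphism $\tau$ of $A$ takes $f\in\Ext^*_\cC(\cF_W,\IC_0)$ to $\sigma_*f\circ u_W^{-1}$. It is an involution, and it is $R$-linear because $\sigma$ commutes with $K$. We have $\bH(\tau f)=\bH(f)$, and $\phi$ is injective, so $\tau$ is the identity on $\bar A=A/R_+A$. The $(-1)$-eigenspace $A^-$ of $\tau$ is then a direct summand of the graded $R$-module $A$ with $A^-=R_+A^-$. By the graded Nakayama lemma $A^-=0$, that is, $\tau=\on{id}$.
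\end{proof}

\begin{thm}\label{Ext}
The graded algebras $A$ and $\OX$ are $\GX$-equivariantly isomorphic.
\end{thm}
\begin{proof}
Since $A$ is commutative, we can form $\det(T-\bx)$. Its coefficients are invariant, so they lie in $R$. By the Cayley--Hamilton theorem and \eqref{projection}, this polynomial annihilates $x_1\in H^*_K(Y)$. By Lemma \ref{cohomology}(2), only one monic polynomial of degree $r$ over $R$ does so. Hence
\begin{equation}\label{charpoly}
\det(T-\bx)=\prod_{i=1}^r(T-x_i).
\end{equation}
In particular $\bx$ has trace zero. Evaluation at $\bx$ and the inclusion $R_L\subset R$ therefore define an equivariant map of graded algebras
\[\psi:\cO(\gX[n_X])\otimes R_L\to A.\]
By \eqref{charpoly} and Lemma \ref{cohomology}(2), $\psi$ maps the invariants of the source isomorphically onto $R$. We may thus view $\psi$ as a map of graded $R$-modules. By Theorem \ref{Kostant}, its reduction modulo $R_+$ is the isomorphism $\cO(\cN)\simeq\bar A$ of Lemma \ref{nilcone}. So $\psi$ is surjective by Nakayama's lemma. It splits because $A$ is free, and its kernel vanishes by Nakayama's lemma again.
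\end{proof}

\section{Formality}
The next lemma is purely algebraic. Its proof uses homotopy transfer and rectification for $L_\infty$-algebras \cite[Chapters 10 and 11]{LV}. These constructions can be made equivariantly for a reductive group, since its complexes of representations split.

\begin{lemma}\label{formality}
Let $\cA$ be a complex dg-algebra with an algebraic action of a reductive group. Suppose that $A=H^*(\cA)$ equals $\on{Sym}(U)$ for a graded subrepresentation $U$ lying in even degrees. Suppose also that some equivariant equivalence $\cA\simeq\cA^{op}$ induces the identity on $A$. Then $\cA$ is equivariantly quasi-isomorphic to $A$.
\end{lemma}
\begin{proof}
Let $\cA_{Lie}$ be $\cA$ with the commutator bracket. Multiplication by $-1$ is an isomorphism $(\cA^{op})_{Lie}\simeq\cA_{Lie}$. So $\cA_{Lie}$ has a self-equivalence that acts by $-1$ on cohomology. Its minimal $L_\infty$-model $(A,\ell_2,\ell_3,\dots)$ therefore has an $L_\infty$-automorphism $(f_1,f_2,\dots)$ with $f_1=-\on{id}$.

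We claim that all the brackets $\ell_k$ vanish. If not, take the least $k$ with $\ell_k\neq0$. It has degree $2-k$ and $A$ is even, so $k$ is even. All lower brackets vanish, so the equation of arity $k$ for an $L_\infty$-morphism reads
\[f_1\circ\ell_k=\ell_k\circ f_1^{\otimes k}.\]
This says $-\ell_k=\ell_k$, a contradiction.

Thus $\cA_{Lie}$ is equivalent to the abelian Lie algebra $A$. Regard $U$ as an abelian Lie algebra as well. The inclusion $U\subset A$ is then represented by maps of dg Lie algebras $U\xleftarrow{\sim}L\to\cA_{Lie}$. The enveloping algebra functor $\mathcal U$ is left adjoint to $(-)_{Lie}$, and it preserves quasi-isomorphisms by the Poincar\'e--Birkhoff--Witt theorem. We obtain maps of dg-algebras
\[\on{Sym}(U)\xleftarrow{\ \sim\ }\mathcal U(L)\longrightarrow\cA.\]
The induced algebra map $\on{Sym}(U)\to A$ is the identity on $U$, so it is an isomorphism.
\end{proof}

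\section{Derived Satake equivalence}

\begin{thm}\label{main}
We have $\cQ=\on{Perv}_{L^+G_\bR}(\Gr_\bR)$, and there is an equivalence of dg-categories
\[D_{L^+G_\bR}(\Gr_\bR)\simeq D^{\GX}(\OX)\]
taking $\cF_W$ to the free module $W\otimes\OX$, naturally in $W\in\Rep(\GX)$.
\end{thm}
\begin{proof}
Since $A$ is even, \eqref{projection} shows that $\Ext^1$ vanishes between any two of the $\IC_\lambda$. These are all the simple equivariant perverse sheaves, by Section \ref{Gr}, and the first assertion follows.

The functor $\Sat^R$ is continuous, and it is conservative because the $\IC_\lambda$ generate $\cC$. By \eqref{projection}, the monad $\Sat^R\circ\Sat$ is tensoring with $\cA$. The Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{L} gives an equivalence $\cC\simeq D^{\GX}(\cA)$ taking $\cF_W$ to $W\otimes\cA$.

By Theorem \ref{Ext}, $H^*(\cA)\simeq\OX$. This is the symmetric algebra on the sum of $(\gX)^*[-n_X]$ and a space of generators of $R_L$, which lies in even degrees. By Lemmas \ref{Gelfand} and \ref{formality}, $\cA$ is equivariantly quasi-isomorphic to its cohomology. The theorem follows.
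\end{proof}

\end{document}
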